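\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=*}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Car}{\mathcal{C}^{d}_{ar}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title[Kendall distribution functions: a short proof]{A short proof that
Archimedean copulas are determined by their Kendall distribution function}
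\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dietrich recently proved that, in every dimension $d\geq 2$, an Archimedean
copula is determined by its Kendall distribution function, as conjectured by
Genest, Ne\v{s}lehov\'a and Ziegel. His proof analyzes a cyclic system of
$d-1$ differential equations. We give a much shorter proof which involves no
derivatives and does not distinguish between strict and non-strict copulas.
The pseudo-inverse of the generator solves an integral equation that depends
only on the Kendall distribution. Comparing two solutions at a point where
their ratio is maximal shows that a weighted mean of this ratio converges both
to its supremum and to its infimum, so the ratio is constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $d$-dimensional copula $C$ is Archimedean if it has the form
\begin{equation}\label{eq:arch}
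  C(x_1,\ldots,x_d)=\psi\big(\varphi(x_1)+\cdots+\varphi(x_d)\big)
\end{equation}
for a generator $\psi$ with pseudo-inverse $\varphi$; we denote the class of
these copulas by $\Car$. The Kendall distribution function of $C$ is the
distribution function of $C(\bU)$ for $\bU\sim C$. It can be estimated from
ranks, and the nonparametric procedures of \cite{GNZ,GR} reconstruct the
generator from such an estimate. It is therefore important to know that no
information is lost in passing from $C\in\Car$ to its Kendall distribution
function.

This was shown by Genest and Rivest \cite{GR} for $d=2$ and by Genest,
Ne\v{s}lehov\'a and Ziegel \cite{GNZ} for $d=3$. The general case was
conjectured in \cite{GNZ} (see also \cite[Remark~5.6]{KDT}) and has recently
been settled by Dietrich \cite{Dietrich}:

\begin{theorem}[Dietrich]\label{thm:main}
For every $d\geq 2$, two copulas $C_1,C_2\in\Car$ whose Kendall distribution
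functions agree are equal.
\end{theorem}

The proof in \cite{Dietrich}, the only one we know of, compares the
Williamson-type transforms of all orders $1,\ldots,d-1$ by means of $d-1$
scaling factors, which solve a cyclic system of differential equations. The
non-strict case follows from monotonicity properties of this system. The
strict case further requires a priori bounds, an estimate of the rate at which
each factor approaches the preceding one, and a cascade through the orders.
The purpose of this note is to replace all of this by a single comparison of
two integrals.

Our argument runs as follows. Put $n:=d-1$ and let $\kappa$ be the common
Kendall distribution. Both pseudo-inverses $\varphi_1,\varphi_2$ solve
\[
  t=\int_{[0,t]}\Big(1-\frac{\varphi(t)}{\varphi(w)}\Big)^{n}\,\dd\kappa(w),
  \qquad 0<t<1
\]
(Lemma~\ref{lem:equation}), and we have to show that $r:=\varphi_2/\varphi_1$
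is constant. Let $s$ be a point at which $r$ attains its maximum over an
interval $[u,t]$. In the two equations at $s$ the integrands are ordered on
$[u,s]$, so the integrals over $[0,u]$ are ordered the other way round. This
bounds from below a weighted mean $A(u)$ of $r$ over $[0,u]$
(Proposition~\ref{prop:max}). It follows first that $r$ is bounded, and then
that $A(u)\to\sup r$ as $u\downarrow 0$. By symmetry $A(u)\to\inf r$ as well.

Two ingredients come from earlier work. The integral equation is a
reformulation of the stochastic representation of McNeil and Ne\v{s}lehov\'a
\cite{MN}, which is the only result we quote; for finitely supported $\kappa$
it amounts to the triangular system behind the estimator of \cite{GNZ}. The
outline of the final step (a bound with constant $n^2$, convergence to the
supremum at the lower endpoint, exchange of the two copulas) is that of the
strict case in \cite{Dietrich}, and $1/r$ is, up to a change of variable, the
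factor $\varrho_n$ of that paper. What is new here is the mean $A$ and
Proposition~\ref{prop:max}, which make the other factors and the differential
equations unnecessary.

Section~\ref{sec:prelim} fixes notation and derives the integral equation,
Section~\ref{sec:max} contains the comparison argument, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Generators and Kendall distributions}

We fix $d\geq 2$ and write $n:=d-1$ and $x_+:=\max\{x,0\}$. As in \cite{MN}, a
generator is a continuous, non-increasing function
$\psi\colon[0,\infty]\to[0,1]$ with $\psi(0)=1$ and $\psi(\infty)=0$ which is
strictly decreasing where it is positive. Its pseudo-inverse is
$\varphi(t):=\inf\{z\in[0,\infty]\colon\psi(z)=t\}$. Thus $\varphi$ is a
decreasing homeomorphism of $[0,1]$ onto $[0,\varphi(0)]$, its inverse is the
restriction of $\psi$ to that interval, and $\psi$ vanishes on
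$[\varphi(0),\infty]$. The copula is called strict if $\varphi(0)=\infty$. If
two pseudo-inverses satisfy $\varphi_2=c\,\varphi_1$ with $c>0$, then
$\psi_2(cz)=\psi_1(z)$ for all $z$, so \eqref{eq:arch} yields the same copula
for both.

By the \emph{Kendall distribution} $\kappa$ of $C$ we mean the law of $C(\bU)$
for $\bU\sim C$. It is determined by the Kendall distribution function, and
conversely.

\subsection{An integral equation}

The following result is \cite[Theorem~3.1(ii) and Corollary~3.1]{MN} and rests
on the work of Williamson \cite{Williamson}.

\begin{theorem}[McNeil and Ne\v{s}lehov\'a]\label{thm:MN}
Let $C\in\Car$ have generator $\psi$ and let $\bU=(U_1,\ldots,U_d)\sim C$.
Then $R:=\varphi(U_1)+\cdots+\varphi(U_d)$ lies in $(0,\infty)$ almost surely,
and
\begin{equation}\label{eq:MN}
  \psi(z)=\EE\big[(1-z/R)_+^{\,n}\big],\qquad z\in[0,\infty).
\end{equation}
\end{theorem}

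The law of $1/R$ is called the Williamson measure of $\psi$ in
\cite{Dietrich,KDT}. Expressing $R$ through $C(\bU)$ turns \eqref{eq:MN} into
an equation for $\varphi$.

\begin{lemma}\label{lem:equation}
Let $C\in\Car$ have generator $\psi$ and Kendall distribution $\kappa$. Then
the law of $R$ is the image of $\kappa$ under $\varphi$. In particular
$0<\varphi<\infty$ holds $\kappa$-almost everywhere. Moreover,
\begin{equation}\label{eq:equation}
  t=\int_{[0,t]}\Big(1-\frac{\varphi(t)}{\varphi(w)}\Big)^{n}\,\dd\kappa(w)
  \qquad\text{for every }t\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
We have $R\leq\varphi(0)$ almost surely: this is trivial if
$\varphi(0)=\infty$, and otherwise it follows from \eqref{eq:MN} with
$z=\varphi(0)$, where the left-hand side is zero. Hence $W:=C(\bU)=\psi(R)$,
which has law $\kappa$, satisfies $R=\varphi(W)$ almost surely. Now take
$z=\varphi(t)$ in \eqref{eq:MN}, and note that $1-\varphi(t)/\varphi(W)\geq 0$
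precisely when $W\leq t$.
\end{proof}

\section{A maximum principle}\label{sec:max}

From now on $C_1,C_2\in\Car$ have the same Kendall distribution $\kappa$, and
$\varphi_1,\varphi_2$ are the pseudo-inverses of their generators. Let $J$ be
the set on which $\varphi_1$ and $\varphi_2$ are both positive and finite.
Then $J$ is either $(0,1)$ or $[0,1)$, and $\kappa(J)=1$ by
Lemma~\ref{lem:equation}, so all integrands need only be defined on $J$. Put
\[
  r(w):=\frac{\varphi_2(w)}{\varphi_1(w)}\quad(w\in J),\qquad
  A(u):=\frac{\int_{[0,u]}(1/\varphi_1)\,\dd\kappa}
             {\int_{[0,u]}(1/\varphi_2)\,\dd\kappa}\quad(0<u<1).
\]
The function $r$ is positive and continuous. Both integrals are finite because
$1/\varphi_i\leq 1/\varphi_i(u)$ on $[0,u]$, and positive because
\eqref{eq:equation} gives $\kappa([0,u])\geq u$. If $\nu_u$ denotes the
probability measure on $J\cap[0,u]$ whose density with respect to $\kappa$ is
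proportional to $1/\varphi_2$, then
\[
  A(u)=\int r\,\dd\nu_u .
\]
Observe that \emph{exchanging $C_1$ and $C_2$ replaces $r$ by $1/r$ and $A$ by
$1/A$}.

We need two elementary inequalities.

\begin{lemma}\label{lem:elementary}
For $a,b\in(0,1]$ the quantity $D:=\big((1-a)^n-(1-b)^n\big)/b$ satisfies
\[
  D\geq 1-n\,\frac ab
  \qquad\text{and}\qquad
  D\geq\Big(1-\frac ab\Big)_+^{n}-n\Big(\frac ab-1\Big)_+ .
\]
\end{lemma}

\begin{proof}
The first inequality follows from $(1-a)^n\geq 1-na$ and $(1-b)^n\leq 1-b$.
If $a\geq b$, the second one holds because $x\mapsto x^n$ is $n$-Lipschitz on
$[0,1]$. If $a<b$, it follows from
\[
  (1-a)^n-(1-b)^n\geq(1-a)^{n-1}(b-a)\geq\Big(1-\frac ab\Big)^{n-1}(b-a).
  \qedhere
\]
\end{proof}

The next proposition is the core of the proof. It controls the values of $r$
to the right of $u$ in terms of those to the left of $u$.

\begin{proposition}[Maximum principle]\label{prop:max}
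Let $0<u\leq t<1$ and $\rho:=\max_{[u,t]}r$. Then
\begin{align}
  \rho&\leq n\,A(u),\label{eq:rough}\\
  \Big(1-\frac{A(u)}{\rho}\Big)_+^{n}
  &\leq n\int\Big(\frac{r}{\rho}-1\Big)_+\,\dd\nu_u .\label{eq:fine}
\end{align}
\end{proposition}

\begin{proof}
Choose $s\in[u,t]$ with $r(s)=\rho$, and for $w\in J\cap[0,s]$ put
\[
  a(w):=\frac{\varphi_1(s)}{\varphi_1(w)},\qquad
  b(w):=\frac{\varphi_2(s)}{\varphi_2(w)} .
\]
These functions take values in $(0,1]$, and $a/b=r/\rho$. Subtracting the
equations \eqref{eq:equation} for $\varphi_1$ and $\varphi_2$ at the point $s$
gives
\[
  \int_{[0,s]}\big((1-a)^n-(1-b)^n\big)\,\dd\kappa=0 .
\]
On $(u,s]$ we have $r\leq\rho$, that is, $a\leq b$, so the integrand is
non-negative there. The integral over $[0,u]$ is therefore at most zero. As
$\nu_u$ is a positive multiple of $b\,\dd\kappa$ on $[0,u]$, this says that
\[
  \int\frac{(1-a)^n-(1-b)^n}{b}\,\dd\nu_u\leq 0 .
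\]
The first inequality of Lemma~\ref{lem:elementary} now gives
$1-nA(u)/\rho\leq 0$, which is \eqref{eq:rough}. The second gives
\[
  \int\Big(1-\frac r\rho\Big)_+^{n}\,\dd\nu_u
  \leq n\int\Big(\frac r\rho-1\Big)_+\,\dd\nu_u ,
\]
and \eqref{eq:fine} follows from Jensen's inequality for the convex function
$x\mapsto(1-x)_+^n$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We use \eqref{eq:rough} to show that $r$ is bounded, and then \eqref{eq:fine}
to show that it is constant.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ and $m$ be the supremum and the infimum of $r$ over $(0,1)$. By
continuity, $m\leq r\leq M$ on all of $J$.

Given $t,t'\in(0,1)$, put $u:=\min\{t,t'\}$. Then \eqref{eq:rough} yields
$r(t)\leq nA(u)$ and, after exchanging $C_1$ and $C_2$, also
$1/r(t')\leq n/A(u)$. Thus $r(t)\leq n^2\,r(t')$, and so $0<m\leq M<\infty$.

Now let $0<u\leq t<1$. In \eqref{eq:fine} we have $r\leq M$ and
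$r(t)\leq\rho\leq M$, whence
\[
  \Big(1-\frac{A(u)}{r(t)}\Big)_+^{n}\leq n\Big(\frac{M}{r(t)}-1\Big).
\]
The right-hand side does not depend on $u$, so for every $t\in(0,1)$
\[
  \liminf_{u\downarrow 0}A(u)\geq
  r(t)\bigg(1-\Big(\frac{nM}{r(t)}-n\Big)^{1/n}\bigg).
\]
Letting $t$ run through a sequence along which $r(t)\to M$, we obtain
$\liminf_{u\downarrow 0}A(u)\geq M$. With $C_1$ and $C_2$ exchanged, this
reads $\liminf_{u\downarrow 0}1/A(u)\geq 1/m$. Together,
\[
  M\leq\liminf_{u\downarrow 0}A(u)\leq\limsup_{u\downarrow 0}A(u)\leq m .
\]
Hence $\varphi_2=M\varphi_1$ on $(0,1)$, and by continuity on $[0,1]$.
Therefore $C_1=C_2$.
\end{proof}

The version of the theorem for Williamson measures given in \cite{Dietrich}
follows at once.

\begin{corollary}
Let $C_1,C_2\in\Car$ have generators $\psi_1,\psi_2$ with Williamson measures
$\gamma_1,\gamma_2$. The Kendall distribution functions of $C_1$ and $C_2$
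agree exactly when $\gamma_1$ is the image of $\gamma_2$ under $x\mapsto cx$
for some $c>0$.
\end{corollary}

\begin{proof}
If they agree, the preceding proof gives $1/\varphi_1=M/\varphi_2$, and by
Lemma~\ref{lem:equation} the measure $\gamma_i$ is the image of $\kappa$ under
$1/\varphi_i$. Conversely, if $\gamma_1$ is the image of $\gamma_2$ under
$x\mapsto cx$, then \eqref{eq:MN} gives $\psi_1(z)=\psi_2(cz)$, so $C_1=C_2$.
\end{proof}

\begin{remark}
We close with two observations.
\begin{enumerate}
\item For $d=2$ the bound $r(t)\leq n^2\,r(t')$ already says that $r$ is
constant, so the theorem of Genest and Rivest needs only \eqref{eq:rough}.
\item Equation \eqref{eq:equation} at $t$ involves $\kappa$ only on $[0,t]$.
If the two Kendall distribution functions agree merely on $[0,t_0]$ for some
$t_0\in(0,1)$, the same proof with $(0,t_0)$ in place of $(0,1)$ shows that
$\varphi_1$ and $\varphi_2$ are proportional on $[0,t_0]$, and hence that
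$C_1=C_2$ on $[0,t_0]^d$.
\end{enumerate}
\end{remark}

\section*{Declaration on the use of AI tools}
This note, including its proofs, was produced by the AI system Claude
(Anthropic).

\end{document}
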